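# A short proof, and a correction, of the classification of non-symmetric 2-generated axial algebras of Monster type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi, Mainardis, McInroy and Turner state that a 2-generated primitive axial algebra of Monster type $(\alpha,\beta)$ is symmetric or is one of five explicit kinds. We give a short, self-contained proof for every field and every $(\alpha,\beta)$, except $(2,\frac12)$ in characteristic 5. In that case the statement is false. We construct a 23-dimensional counterexample, and we prove the statement under one additional family of identities, which the original proof uses without justification.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic not 2, and let $1,0,\alpha,\beta\in\mathbb F$ be distinct. In a commutative algebra $V$, write $L_u$ for multiplication by $u$. An *axis* is a nonzero idempotent $a$ such that:

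- $V=V_1\oplus V_0\oplus V_\alpha\oplus V_\beta$, where the summands are the eigenspaces of $L_a$ and $V_1=\mathbb Fa$;
- $V_0V_0\subseteq V_0$, $V_0V_\alpha\subseteq V_\alpha$ and $V_\alpha V_\alpha\subseteq V_1+V_0$;
- the map $\tau_a$ that negates $V_\beta$ and fixes the other summands is an automorphism.

Write $\lambda_a(u)a$ for the $V_1$-component of $u$.

Let $V$ be generated by axes $a_0,a_1$. It is *symmetric* if an automorphism interchanges them. Their involutions generate a group $G$ and produce axes $a_i$ ($i\in\mathbb Z$), whose involutions satisfy $\tau_ja_i=a_{2j-i}$. Put
$$s_{i,n}=a_ia_{i+n}-\beta(a_i+a_{i+n}).$$

The known non-symmetric algebras are the following. Every basis vector shown is idempotent, and $i\in\{0,2\}$.

**(a)** $4\mathrm Q(2\beta,\beta)$ has basis $a_{-1},a_0,a_1,a_2$, with $a_0a_2=0$ and
$$a_{-1}a_1=\beta(a_{-1}+a_1-a_0-a_2),\qquad a_ia_{\pm1}=\beta a_i\pm\tfrac\beta2(a_1-a_{-1}).$$

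**(b)** $4\mathrm Q(-1,-\frac12)^\times$ is the quotient of (a), for $\beta=-\frac12$, by the sum of the basis vectors.

**(c)** $3\mathrm C'(\alpha,1-\alpha)$ has basis $a_0,a_1,a_2$, with
$$a_0a_2=\tfrac{1+\alpha}2a_1-\tfrac{1-\alpha}2(a_0+a_2),\qquad a_ia_1=\tfrac{1+\alpha}2a_1+\tfrac{1-\alpha}2(a_i-a_{2-i}).$$

**(d)** $3\mathrm Q'(\frac13,\frac23)$ has basis $a_0,a_1,a_2,d$, with $a_0a_2=0$ and
$$a_ia_1=\tfrac23a_i+\tfrac16(a_1-d),\quad a_id=\tfrac23a_i-\tfrac16(a_1-d),\quad a_1d=\tfrac23(a_0+a_2)-\tfrac13(a_1+d).$$

**(e)** $4\mathrm B(-1,\frac12;\nu)^\times$, for $\nu\ne\frac12$, is the quotient of $4\mathrm B(-1,\frac12)$ by $\nu(a_0+a_2)+(1-\nu)(a_1+a_3)+c$. Here $4\mathrm B(-1,\frac12)$ has basis $c$, $a_j$ ($j\in\mathbb Z/4$), with
$$a_ja_{j+1}=\tfrac14(c+a_j+a_{j+1}-a_{j+2}-a_{j+3}),\quad a_ja_{j+2}=\tfrac12(c-a_j-a_{j+2}),\quad a_jc=\tfrac12(a_{j+2}-a_j-c).$$

**Theorem 1.** *Up to interchanging its generators, $V$ is symmetric, or is one of* (a)–(e), *or satisfies*

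> **(E)** *$\operatorname{char}\mathbb F=5$, $(\alpha,\beta)=(2,\frac12)$, all $\lambda_{a_i}(a_j)=1$, and $s_{0,3k}s_{1,3l}\ne s_{1,3k}s_{0,3l}$ for some $k,l\ge1$.*

**Theorem 2.** *Over every field of characteristic 5 there is a non-symmetric algebra of dimension 23 satisfying* (E). *It has no nonzero Frobenius form.*

The Main Theorem of [FMMT] is Theorem 1 without case (E). By Theorem 2, that statement cannot be proved as it stands. Theorem 1 proves it in full for every triple $(\mathbb F,\alpha,\beta)$ for which it is true. We do not classify the algebras satisfying (E).

### Previous work

The only earlier treatment of the general case that I know is [FMMT]; see also [GS]. It relies on:

- the classification of symmetric algebras [Y, FM, FMM] and of their ideals [FMM, MM];
- the case $\alpha=2\beta$ [FMS2] and the skew case [T];
- computer calculations in the universal algebra [FMS1].

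It then examines the possible pairs of subalgebras generated by $\{a_0,a_2\}$ and $\{a_{-1},a_1\}$.

### What is new

Our proof starts from the axioms and uses no classification theorem or computer algebra. Two arguments replace the case analysis.

1. If $\lambda_{a_0}(a_1)\ne\lambda_{a_1}(a_0)$, one identity (Lemma 6) leads to (a)–(d).
2. Otherwise $V$ is a quotient of the symmetric subalgebra of $V\times V$ generated by $(a_0,a_1)$ and $(a_1,a_0)$. Outside (E), the kernel is zero or gives (e).

The counterexample is also new, to my knowledge.

Several tools are standard. The identities in Section 2 are forms of those in [S, R, FMS1], and Lemma 8 is the resurrection principle of [IPSS]. The induction in Section 4.2 shortens those in [FM, FMMT].

## 2. Basic identities

Put $a=a_0$ and $b=a_1$. A prime means that each $a_i$ is replaced by $a_{1-i}$ in a definition or formula. Every general statement therefore has a primed version. *Invariant* means fixed by $G$, while *even* and *odd* refer to $\tau_0$. Angle brackets denote linear span. Put
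$$p_n=\tfrac12(a_n+a_{-n}),\quad w_n=a_n-a_{-n},\quad \lambda_n=\lambda_a(a_n),\quad x_n=\lambda_n-\beta,\quad \gamma_n=(1-\alpha)x_n-\beta^2.$$
We omit the subscript $n=1$, and set
$$q=p_2,\quad s=s_{0,1},\quad e=s_{0,2},\quad o=e'=s_{1,2},\quad T_j=s_{j,3},$$
$$\epsilon=\alpha-2\beta,\qquad \kappa=\tfrac12\beta(\alpha-\beta)\neq0,\qquad \delta=\lambda-\lambda',\qquad \eta=\frac{(1-\alpha)\delta}\kappa=\frac{\gamma-\gamma'}\kappa .$$

We have $(L_a-\beta)a_{\pm n}=s_{0,n}+\beta a$. Hence $s_{i,n}$ is fixed by $\tau_i$ and $\tau_{i+n}$, and depends only on $i$ modulo $n$. In particular $s,e,o$ are invariant. Note that $s_{i,0}=(1-2\beta)a_i$.

For even $u$, put $\Pi u=au-\lambda_a(u)a\in V_\alpha$ and $u^0=u-\Pi u/\alpha\in V_1+V_0$. The axioms give two facts.

- The map $\sigma:u\mapsto u-2\Pi u/\alpha$ is an automorphism of the even subalgebra, and $\Pi(uy)=u^0\,\Pi y+y^0\,\Pi u$.
- (Seress's lemma.) If $u\in V_1+V_0$, then $L_u$ preserves each eigenspace. So it commutes with $L_a$, and $\lambda_a(uy)=\lambda_a(u)\lambda_a(y)$.

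Let $v_n=\Pi p_n=s_{0,n}+\beta p_n-x_na$. The equation $av_n=\alpha v_n$ says
$$as_{0,n}=(\alpha-\beta)s_{0,n}+\gamma_na+2\kappa p_n.\tag1$$
We use (1) at every axis. It gives $\Pi s_{0,n}=(\alpha-\beta)v_n$, so
$$z:=s-(\alpha-\beta)p\in V_1+V_0,\qquad az=(\gamma-2\kappa)a.$$
We also have $\lambda_a(s_{0,n})=(1-\beta)\lambda_n-\beta$ and
$$ps=(\alpha-\beta)s+\gamma'p+\kappa(a+q),\qquad 2p^2=o+(1+2\beta)p.$$

**Lemma 3.** *Put*
$$J=J'=\beta(e+o)+(4\epsilon-1)s-\tfrac2{\alpha-\beta}s^2,\qquad K=\epsilon(4\alpha-1-2\beta)-4\alpha x+4(1-\alpha)x'.$$
*Then*
$$\lambda_a(o)=(1-2\beta)\lambda+\beta(\lambda_2-1-\eta\lambda),\tag2$$
$$ao=2\kappa q+2(\gamma'+2\kappa)p+(2\gamma+2\kappa-\beta^2\eta)a+\tfrac{2\gamma'}{\alpha-\beta}s+J,\tag3$$
$$\epsilon\,\Pi o=Kv+4\kappa v_2.\tag4$$

*Proof.* We have
$$zp=(\alpha-\beta)\big(s-\tfrac12o-(\tfrac12+\beta)p\big)+\gamma'p+\kappa(a+q).$$
Seress's lemma gives $\lambda_a(zp)=(\gamma-2\kappa)\lambda$, which is (2). It also gives
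$$(L_a-\beta)(zp)=z(s+\beta a)=s^2-(\alpha-\beta)ps+\beta(\gamma-2\kappa)a.$$
This is (3), since $L_a-\beta$ sends $s$, $p$, $a+q$ to $\epsilon s+\gamma a+2\kappa p$, $s+\beta a$, $e+a$.

Finally, $\alpha\Pi(p^2)=2\alpha p^0v=2\Pi(pv)$ and $pv=ps+\beta p^2-x\,ap$. Thus
$$\epsilon\,\Pi(p^2)=2\big((\alpha-\beta)^2+\gamma'-\alpha x\big)v+2\kappa v_2,$$
which is (4). ∎

**Lemma 4.**

1. *$w_2=0$ if and only if $w_2'=0$.*
2. *If $w_2'=\xi w'$, then $T_j=s+\xi\big(e-(1-2\beta)a_j\big)$ for all even $j$.*
3. *Suppose $w_2=0\ne w'$. Then $p$, $p'$, $g:=a_0a_2=e+2\beta p'$ and $g'$ are invariant. The elements $p,p',s,g'$ multiply $w'$ by*
$$\beta,\qquad \tfrac12,\qquad \gamma,\qquad 2(1-\alpha)x-\beta^2\eta,$$
*respectively. If also $v_2=rv$, then $\lambda_2=rx$ and $g=r(s+\beta p)$.*

*Proof.* 1. Suppose $a_{-1}=a_3$. Multiplying by $s$ gives $w_2=a_0-a_4$. Shifting indices by 2 gives $a_4-a_0=a_2-a_6$. But $a_6=\tau_3a_0=\tau_{-1}a_0=a_{-2}$, so $w_2=-w_2$.

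2. Apply $L_a-\beta$, and then $G$.

3. Here $a_{i+4}=a_i$ for all $i$, and $p'w'=\frac12(a_0^2-a_2^2)$. For the rest, apply $1-\tau_1$ to the formulas for $ap$, $as$, $ao$, and to $g-\lambda_2a=r(s+\beta p-xa)$. ∎

## 3. The algebras (a)–(d)

**Proposition 5.** *Suppose $w=0$. If $w'=0$, then $\delta=0$. If $w'\ne0$, then $\delta\ne0$ and $V$ is* (c) *or* (d).

*Proof.* Here $p=b$, $o=(1-2\beta)b$ and $w_2=w_2'=0$. Equations (2) and (4) become
$$\lambda_2=1+\eta\lambda,\qquad v_2=rv,\quad\text{where } 2\kappa(r-\eta)=(2\alpha-1)(2\lambda-\alpha).\tag5$$
If $w'=0$, then $\eta\lambda=0$ and likewise $\eta\lambda'=0$, so $\delta=0$. Since then $v_2=0$, we also get $(2\alpha-1)(2\lambda-\alpha)v=0$.

Now let $w'\ne0$. Applying the last observation to the pair $a_0,a_2$ gives
$$(2\alpha-1)(2\lambda_2-\alpha)v_2=0.\tag6$$
Lemma 4(3), with $g'=b$, gives
$$\lambda_2=rx,\qquad g=r(s+\beta b),\qquad 2(1-\alpha)x=\beta(1+\beta\eta).\tag7$$
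As $v_2'=0$ and $e=g-2\beta p'$, equation (4)′ becomes
$$\big[\epsilon\big(4\alpha-1-r(\alpha-\beta)\big)-4\alpha x'+4(1-\alpha)x\big]v'=0.\tag8$$

*Case $x\ne0$.* By (5) and (7), $(r-\eta)x=1+\beta\eta=2(1-\alpha)x/\beta$. Substituting in (5) gives
$$2(2\alpha-1)x=\alpha(1-2\beta).\tag9$$
Since $\alpha\ne\beta$, it follows that $\alpha\ne\frac12$ and $2x\ne-\beta$.

If $v_2=0$, then $g=\lambda_2a$ is invariant, hence zero. Then $a_2\in V_0$ and $0=\lambda_a(a_2b)=x$, a contradiction. So $\lambda_2=\alpha/2$ by (6).

Multiply the last equation of (7) by $\lambda$ and use $\eta\lambda=\alpha/2-1$. This gives
$$(2x+\beta)\big(2(1-\alpha)x-\alpha\beta\big)=0.$$
With (9) and (7) we obtain $x=\alpha/2$, $\beta=1-\alpha$, $r=1$, $\eta=-1$ and $x'=\alpha-\beta/2$.

The bracket in (8) is now $-2\alpha^2$. So $v'=0$, that is, $s=x'b-\beta p'$. This gives the products in (c). A dependence among $a_0,a_2,b$ would have the form $p'=cb$. Applying $\Pi$ gives $c=\frac12$, and multiplying by $w'$ then gives $\beta=1$. So $V$ is (c).

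*Case $x=0$.* Now $\lambda_2=0$ and $\beta\eta=-1$, so
$$2(1-\alpha)x'=\alpha-\beta,\qquad (1-\alpha)(2\lambda'-1)=(2\alpha-1)(1-\beta).\tag{10}$$
We have $v\ne0$, since otherwise $ab=\beta a$ and $\tau_1a=-a$ would be idempotent. Equation (2)′ gives $0=\lambda_b(g)=r(1-\beta)\lambda'$. If $r\ne0$, then (6) gives $\alpha=\frac12$ and (10) gives $\lambda'=\frac12$, a contradiction.

So $r=0$ and $g=0$, and (5) reads $\alpha-\beta=(1-2\alpha)\epsilon$. Hence $\alpha\ne\frac12$ and $\lambda'\ne\frac12$, so $v'w'=\beta(\frac12-\lambda')w'\neq0$. By (8), $4\alpha x'=\epsilon(4\alpha-1)=-\alpha$. Thus $x'=-\frac14$, then $\epsilon=-1$ by (10), and finally $(\alpha,\beta)=(\frac13,\frac23)$.

With the idempotent $d=\sigma b=b-6v$, formula (1) gives the products in (d). A dependence among $a_0,a_2,v,z$ would have the form $z=cp'$. Applying $\lambda_a$ gives $c=-\frac49$, whereas $\Pi'$ gives $c=-\frac13$. So $V$ is (d). ∎

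The next lemma is the key identity. In it, $\equiv$ denotes congruence modulo invariant vectors.

**Lemma 6.** *There is a scalar $H$ such that*
$$Ha\equiv2\beta\delta(\alpha^2+\epsilon)p\qquad\text{and}\qquad H+H'=-2\beta\epsilon\delta\eta.$$

*Proof.* By (4), the invariant vector $c=\epsilon o-2\beta e-\frac K{\alpha-\beta}s$ lies in $V_1+V_0$. Write $ac=\theta a$, and put $\Gamma(u)=(L_a-\beta)(bu)$. By Seress's lemma, $\Gamma(c)=c(s+\beta a)\equiv\beta\theta a$. Since $bc'=\theta'b$, also $\Gamma(c')\equiv\beta\theta'a$. As $K'-K=4\delta$, subtracting gives
$$\alpha\Gamma(e-o)-\tfrac{4\delta}{\alpha-\beta}\Gamma(s)\equiv\beta(\theta'-\theta)a.\tag{11}$$

By (1),
$$\Gamma(s)\equiv(\alpha-\beta)(\gamma a+2\kappa p)+(\beta\gamma'+\kappa)a.$$
To find $\Gamma(e-o)$, subtract (3) from (3)′, so that $J$ cancels. Then use (1) for $bo$ and take even parts:
$$p(e-o)=(L_a-\alpha+\beta)o+\gamma(q-a)+\beta\eta\,ap-(\gamma_2'+2\kappa)p.$$
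Modulo invariants, $L_a-\beta$ sends the four terms on the right to
$$(1-\alpha)\lambda_a(o)a,\quad (2\beta-1)\gamma a,\quad \beta\eta\big((\gamma+\beta)a+2\kappa p\big),\quad -\beta(\gamma_2'+2\kappa)a.$$
By (2),
$$(1-\alpha)\lambda_a(o)=(1-2\beta)\gamma+\beta\gamma_2+2\beta\kappa-\beta\eta(\gamma+\beta-2\kappa).$$
Therefore $\Gamma(e-o)\equiv\beta(\gamma_2-\gamma_2')a+2\beta\kappa\eta(a+p)$. Now (11) is the required congruence, with
$$H=\alpha\beta(\gamma_2-\gamma_2'+2\kappa\eta)+\beta(\theta-\theta')-2\beta\delta-4\delta\Big(\gamma+\frac{\beta\gamma'}{\alpha-\beta}\Big).$$
Priming negates every term but the last. Hence
$$H+H'=-\frac{4\delta\epsilon(\gamma-\gamma')}{\alpha-\beta}=-2\beta\epsilon\delta\eta.\qquad∎$$

**Proposition 7.** *If $\delta$, $w$ and $w'$ are all nonzero, then $V$ is* (a) *or* (b).

*Proof.* Let $N=\beta\delta(\alpha^2+\epsilon)$. Applying $1-\tau_1$ in Lemma 6 gives $Hw'=Nw_2'$, and likewise $H'w=-Nw_2$. If $N=0$, then $H=H'=0$, so $\epsilon=0$ and $\alpha^2=0$, which is false. Hence
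$$w_2=\xi w,\qquad w_2'=\xi'w'$$
for some scalars $\xi,\xi'$.

*Both scalars vanish.* Suppose, say, that $\xi\ne0$. The $L_s$-eigenvalues of $w$ and $w'$ are $\gamma'+\kappa\xi$ and $\gamma+\kappa\xi'$. They agree, since $(1-\tau_0)w'=-\xi w$. So $\xi-\xi'=\eta\ne0$. Lemma 4(2) and $T_0=T_3$ give
$$\xi o-\xi'e=(1-2\beta)(\xi a_3-\xi'a_0).\tag{12}$$
If $\beta\ne\frac12$, applying $1-\tau_1$ gives $\xi'(\xi+1)=0$. Likewise $\xi(\xi'+1)=0$. Thus $\xi=\xi'$, a contradiction.

If $\beta=\frac12$, then $\xi o=\xi'e$. Applying $\lambda_a$ and (2) gives $\lambda_2=1+\xi\lambda$. So $\gamma_2=(1-\alpha)\xi\lambda-2\kappa$, and the primed formula holds too.

Let $\rho=\tau_1\tau_0$. From $(1-\tau_0)(1-\tau_1)w=\xi\xi'w$ we get $(\rho+\rho^{-1})w=(\xi\xi'-2)w$. By (1), $e$ and $o$ therefore multiply $w_2=\xi w$ by $\gamma_2+\kappa(\xi\xi'-2)$ and $\gamma_2'+\kappa(\xi\xi'-2)$. So $\xi o=\xi'e$ gives
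$$0=-(1-\alpha)\xi\xi'\delta+\kappa\eta(\xi\xi'-4)=-4\kappa\eta,$$
again a contradiction.

*Identifying $V$.* We now have $w_2=w_2'=0$ and $H=H'=0$, so $\alpha=2\beta$. By (4), $v_2=rv$ with $\kappa r=\alpha x-(1-\alpha)x'$. Multiplying $g'=r'(s+\beta p')$ by $w'$ and using Lemma 4(3) gives
$$2x'=r'(x+\beta/2),\qquad\text{and likewise}\qquad 2x=r(x'+\beta/2).$$
Subtracting and dividing by $\delta$ gives $x+x'=-\beta/2$. Hence $(r+2)x=(r'+2)x'=0$. Since $r\ne r'$, we may assume $x=0$. Then $r'=-2$ and $\beta r=1-2\beta\ne0$.

Now $2p^2=p+g'=p-2s-2\beta p'$, so $\Pi(p^2)=0$ and $p^0v=0$. The vector $v=s+\beta p$ is invariant, so $qv=\alpha v$ and thus $q^0v=\alpha v$. Applying $\Pi$ to $pq=v+\beta q$ gives $\alpha v=\alpha v+\beta rv$. Hence $v=0$.

So $s=-\beta p$, $g=0$ and $g'=2\beta(p-p')$, which are the products in (a). A dependence among the four axes must have the form $p=cp'$. Multiplying by $w$ and $w'$ gives $c\beta=\frac12$ and $c=2\beta$. Since $2\beta\ne1$, we get $c=-1$, which is (b). ∎

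## 4. Equal projections

It remains to treat $\delta=0$, which we assume throughout this section.

### 4.1. Doubling

Let $M$ be the span of the $a_i$, and $M_0$ the span of their differences. By (1), on $M_0$ we have
$$L_s=\gamma+\kappa X,\qquad\text{where } X\sum c_ia_i=\sum c_i(a_{i-1}+a_{i+1})\quad\Big(\sum c_i=0\Big).\tag{13}$$
Eliminating $ao$ between (3) and (4) gives
$$4\kappa e-(2Pq+2Qp+Ra)\in\langle s,J\rangle,\tag{14}$$
where
$$P=\kappa(\alpha-4\beta),\quad Q=\epsilon(\gamma+2\kappa)-\tfrac12\beta K,\quad R=\epsilon\big(2\gamma+2\kappa-\lambda_a(o)\big)+Kx+4\kappa x_2.$$
Put $m(X)=P(X^2-2)+QX+R$. Applying $1-\tau_1$ to (14) gives $m(X)w'=0$. Likewise $m'(X)w=0$, and $m-m'=\alpha\beta(\lambda_2-\lambda_2')$.

*We have $\lambda_2=\lambda_2'$.* Both $m(X)$ and $m'(X)$ kill $w_2'=Xw'=(\tau_1-1)w$, which settles the case $w_2'\ne0$. If $w_2'=0$ and $w,w'\neq0$, then $m(0)=m'(0)=0$. Otherwise $w=w'=0$ by Proposition 5, and $\lambda_2=\lambda_2'=1$.

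Let $A\subseteq V\times V$ be generated by $(a,b)$ and $(b,a)$. In $A$, write $a_i$ for $(a_i,a_{1-i})$, and use all other notation coordinatewise. Identities (1), (3), (4), (13) and (14) hold in $A$, because their coefficients agree in the two coordinates.

The coordinate swap $f$ is an automorphism of $A$. The map $t=f\tau_0$ sends $a_i$ to $a_{i+1}$, and we extend $X$ to $A$ as $t+t^{-1}$. Let
$$I=A\cap(0\times V).$$
This is a $G$-invariant ideal with $A/I\cong V$ and $I\cap tI=0$. If $I=0$, then $V$ is symmetric.

If $u\in I\cap M_0$, then $Xu\in I\cap tI$ by (13). Hence
$$t^2u=-u\qquad(u\in I\cap M_0).\tag{15}$$
Applying $1-t$ to (14), and $1-\tau_1$ to (1) and (3), gives in $A$
$$4\kappa(e-o)=m(X)(a-b),\tag{16}$$
$$(e-o)w'=\big(\gamma_2-2\gamma-2\kappa-(\gamma+2\kappa)X\big)w'.\tag{17}$$

**Lemma 8.** *Let $U\subseteq A$ be a subspace with $MU\subseteq U$. If $u\in U$ is fixed by $\tau_j$, then $s_{j,n}u\in U$.*

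*Proof.* Take $j=0$. Since $\sigma$ is a polynomial in $L_a$, we have $\sigma(p_n)u=\sigma(p_n\,\sigma u)\in U$. Moreover $s_{0,n}\in\langle a,p_n,\sigma p_n\rangle$. ∎

Let $\mu$ be the minimal polynomial of $X$ on $w'\in A$, with $\deg\mu=\infty$ if there is none. Call $V$ *ordinary* if $\deg\mu\le1$ or $P\ne0$. In that case $\deg\mu\le2$.

### 4.2. The non-ordinary cases

Suppose $V$ is not ordinary. Then $\alpha=4\beta$, so the characteristic is not 3, and $m=0$. By (16) and (17), $e=o$ and $\gamma=\gamma_2=-2\kappa$. Then $Q=0$ gives $K=0$. Explicitly,
$$(1-4\beta)x=-2\beta^2,\qquad 2(1-8\beta)x=\beta(1-14\beta).$$
These imply $(2\beta-1)(12\beta-1)=0$. So $(\beta,\lambda)$ is $(\frac12,1)$ or $(\frac1{12},\frac1{16})$. In characteristic 5 the two cases coincide.

Call $h\ge1$ *good* if $s_h:=s_{j,h}$ is independent of $j$ and $\lambda_h=\lambda_h'=\lambda$. Thus 1 and 2 are good. Let $h,k$ be good, and put $n=h+k$ and $l=|h-k|$. In $V$, set
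$$y_h=s_h-xa=\tfrac34v_h-\beta p_h^0,\qquad Y=y_hp_k+y_kp_h.$$
Expanding with $p_h=p_h^0+v_h/(4\beta)$ gives
$$\Pi Y=2\beta\,\Pi(p_hp_k),\qquad y_hy_k=2\kappa p_hp_k-(\Pi-\beta)Y.\tag{18}$$
By (1),
$$Y=(3\beta-x)(s_h+s_k)-\beta(3\beta+x)(p_h+p_k)-2\beta xa+2\kappa(p_n+p_l).$$
Write $\Delta s_{j,n}=s_{j+h,n}+s_{j-h,n}-4s_{j,n}$. Substitution in (18) shows that, for a scalar $C$ depending only on $\beta$ and $x$,
$$\begin{aligned}s_hs_k-C(s_h+s_k)={}&\tfrac\kappa2(\Delta s_{0,n}+\Delta s_{0,l})+4\kappa(x-\beta)(p_h+p_k)\\&+\big[2\kappa(x_n+x_l)-x\big((1+8\beta)x-4\beta^2\big)\big]a.\end{aligned}$$
In both cases $8(x-\beta)=2\beta-1$ and $x((1+8\beta)x-4\beta^2)=2\kappa\lambda$. The left side is the same at every axis. So, writing $\lambda_{j,n}=\lambda_{a_j}(a_{j+n})$, the vector
$$\Delta s_{j,n}+\Delta s_{j,l}+4(\lambda_{j,n}+\lambda_{j,l}-2\beta-\lambda)a_j-\tfrac{1-2\beta}2(a_{j-h}+a_{j+h}+a_{j-k}+a_{j+k})\tag{19}$$
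is independent of $j$.

**The case $\beta=\frac1{12}$, characteristic not 5.** Take $h=k=2$ and compare $j$ with $j+4$. This gives $(\lambda_{j,4}-\lambda)(a_{j+4}-a_j)=0$. Since $\deg\mu\ge2$, Lemma 4(1) shows that $a_{j+4}\ne a_j$. So $\lambda_{j,4}=\lambda$.

Taking $(h,k)=(1,2)$ shows that
$$12T_j+a_{j-2}+a_{j-1}+a_{j+1}+a_{j+2}-\zeta_ja_j,\qquad \zeta_j=\tfrac85(6\lambda_{j,3}-1),$$
is independent of $j$. Equating $j=0$ and $j=3$ gives
$$\zeta_0a_0-\zeta_3a_3=a_{-2}+a_{-1}-a_4-a_5.$$
Applying $\lambda_b$ gives $\zeta_0=\zeta_3=:\zeta$. Consequently, in $A$,
$$\lambda_3=\lambda_3',\qquad T_0-T_1\in M,\qquad \mu\mid(X+1)(X^2+X-2-\zeta).\tag{20}$$
We finish this case in Section 4.3.

**The case $\beta=\frac12$.** We claim that $\lambda_{j,n}=1$ for all $j,n$. We also claim that $s_{j,n}$ has period 3 in $j$, and is independent of $j$ unless the characteristic is 5.

Use induction on $n\ge3$. Choose $h\in\{1,2\}$ with $k=n-h$ good. Outside characteristic 5, both choices work. In characteristic 5, take $h=2$ if $n\equiv1\pmod3$, and $h=1$ otherwise.

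The term $\Delta s_{j,l}$ is independent of $j$; in characteristic 5 this is because $-4=1$. So $\Delta s_{j,n}+4(\lambda_{j,n}-1)a_j$ is independent of $j$. Compare $j$ with $j+n$. If $\lambda_{j,n}\ne1$, the idempotents $a_j$ and $a_{j+n}$ are proportional, hence equal, which forces $\lambda_{j,n}=1$. So $\lambda_{j,n}=1$.

The differences $S_j=s_{j+1,n}-s_{j,n}$ therefore satisfy $S_{j+h}+S_{j-h}=4S_j$.

- Outside characteristic 5, $h=1$ gives $S_{j+2}+S_{j-2}=14S_j$. Then $h=2$ gives $10S_j=0$.
- In characteristic 5 with $h=1$, the relation says $s_{j+2,n}=s_{j-1,n}$.
- In characteristic 5 with $h=2$, the sequence $S$ has periods 6 and $n$, hence period 2. So $2S_j=4S_j$ and $S_j=0$.

This proves both claims. Now suppose that (E) fails. We show that $I=0$.

*The space $U=M+\langle s_{j,n}:j\in\mathbb Z,\ n\ge1\rangle$ equals $A$.* It is invariant under $t^{\pm1}$. To see that $aU\subseteq U$, by (1) we need only consider $s_{\pm1,n}$ with $3\mid n$. Their difference is odd, so it suffices to treat their sum, or equivalently $pp_{n-1}$.

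The equation $\lambda_a(zp_{n-1})=\lambda_a(z)$ gives $\lambda_a(pp_{n-1})=1$ in both coordinates. By (18), $a(pp_{n-1})=a+\Pi Y\in U$. So $MU\subseteq U$, and the 1-eigenspace of $L_a$ on $U$ is $\mathbb Fa$.

By Lemma 8, $s_{i,l}s_{j,n}\in U$ if $l$ or $n$ is good. Otherwise the characteristic is 5 and 3 divides $l$ and $n$. Let $D_{ij}$ be the class of this product modulo $U$. Lemma 8 gives $D_{ii}=0$ and $D_{i,i+1}=-D_{i,i-1}$. Since (E) fails, $D_{ij}=D_{ji}$. Hence $D_{01}=-D_{02}=D_{12}=-D_{01}$, so all $D_{ij}$ vanish. Thus $U=A$.

*The ideal vanishes.* Let $u\in I$. Then $y=u-t^3u\in M_0$, so $ay-\frac12y$ is a combination of the $s_{0,n}$ and is fixed by $t^3$. Comparing components in $I\oplus tI$ gives
$$a_0u+a_{-3}u=u.$$
The eigenvalues of axes on $I$ lie in $\{0,2,\frac12\}$, and two of these sum to 1 only if both are $\frac12$. So every $\tau_j$ acts as $-1$ on $I$, and $t^2u=u$.

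Now $3u=(1+t^2+t^4)u$ is the sum of an element of $M$ and an even vector. Applying $1-\tau_0$ gives $6u\in M_0$. By (15), $u=0$.

### 4.3. The remaining cases

Now $V$ is ordinary, or $\beta=\frac1{12}\neq\frac12$ and (20) holds.

**Step 1: $A=M+\langle s,e,T_0\rangle$.** The first two assertions of (20) also hold when $V$ is ordinary. Indeed, in that case
$$a_3\in\langle a_{-2},\dots,a_2,e,o\rangle\tag{21}$$
in $A$. This follows from (16) if $P\ne0$, and from $w_2'\in\mathbb Fw'$ otherwise. Applying $\lambda_a$ in each coordinate gives $\lambda_3=\lambda_3'$. Multiplying by $a$ and using (3) gives $T_0\in M+\langle s,e,J\rangle$, so $T_0-T_1\in M$ by (16).

Thus $t$ and $f$ preserve $U=M+\langle s,e,T_0\rangle$ and act trivially on $U/M$. Since $\deg\mu\le3$, we have $M=\langle a_{-3},\dots,a_3\rangle$. So $aU\subseteq U$ by (1), and Lemma 8 gives $U=A$.

It follows that the 1-eigenspace of $a_j$ in $A$ is $\mathbb Fa_j$, so no $a_j$ has eigenvalue 1 on $I$. Also, if $\iota$ is $f$ or any $\tau_j$, then $(1-\iota)A=(1-\iota)^2A\subseteq M_0$. Hence $(1-t)A\subseteq M_0$.

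**Step 2: $\dim I\le2$.** For $u\in I$, apply (13) to $u-tu$ and compare components in $I\oplus tI$:
$$su=\gamma u-\kappa(u+t^2u)=\gamma u-\kappa(u+t^{-2}u).$$
Thus $I=I_+\oplus I_-$, where $t^2=\pm1$ on $I_\pm$. The operator $L_s$ acts as $\gamma-2\kappa$ on $I_+$ and as $\gamma$ on $I_-$. By (15), no nonzero vector of $I_+$ is negated by any $\tau_j$. So $G$ fixes $I_+$ pointwise.

The $\mathbb F[t^{\pm1}]$-module $M$ is cyclic, so the kernels of $t+1$ and $t^2+1$ on $M$ have dimensions at most 1 and 2. They contain $(1-t)I_+$ and $I_-\oplus tI_-$, respectively. Hence $\dim I_\pm\le1$.

**Step 3: $I_-=0$.** Suppose $I_-=\mathbb Fu\ne0$. Interchanging $a$ and $b$ if necessary, assume $\tau_0u=u$ and $\tau_1u=-u$. Then $u\in(1-\tau_1)M=\mathbb F[X]w'$ and $Xu=0$. After scaling, $u=\mu_1(X)w'$ with $\mu=X\mu_1$. The vector $u$ is zero in $V$.

*If $\mu_1=1$ or $\mu_1=X$,* then Proposition 5 or Lemma 4(1) shows that both coordinates of $u$ vanish, a contradiction.

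*If $\deg\mu_1=2$,* then (20) forces $\zeta=-2$ and $u=(X+1)^2w'=w_3'+2w_2'+2w'$. Applying $\lambda_a$ gives $\lambda_3=1$, so $\zeta=8$. This is impossible outside characteristic 5.

There remains $\mu_1=X-\xi$ with $\xi\ne0$, so that Lemma 4(2) applies in $V$.

*If $\beta\ne\frac12$,* then $T_0=T_6$ gives $a_0=a_6$. As $\lambda_3=\lambda_3'$, Proposition 5 for the pair $a_3,a_0$ gives $a_{-3}=a_3$. So $t^6=1$ on $A$, contradicting $t^2u=-u$.

*If $\beta=\frac12$,* then $P\ne0$ and all the $T_j$ are equal. The vector $c=au-\beta u=s-T_0+\xi e$ is invariant, and it is nonzero because $u$ is even. So it spans $I_+$. From $pu=\beta u$ we get $zu=(\gamma-2\kappa)u$. Seress's lemma gives $zc=(\gamma-2\kappa)c=sc$, so $pc=0$.

The 0- and $\alpha$-eigenlines of $L_a$ on $I$ are spanned by $c-(\alpha-\beta)u$ and $c+\beta u$. Multiplication by $v=s+\beta p-xa$ maps each line into the other. The two images are
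$$(\gamma-2\kappa)c-(\alpha-\beta)(\gamma+\beta^2)u,\qquad(\gamma-2\kappa-\alpha x)c+\beta(\gamma+\beta^2-\alpha x)u.$$
The first gives $\gamma=0$, that is, $4(1-\alpha)x=1$. The second then gives $2\alpha x=1-\alpha$. So $(2\alpha-1)(\alpha-2)=0$, contradicting $P\ne0$.

**Step 4: if $I\ne0$, then $V$ is (e).** Now $I=\mathbb Fu$ with $u$ invariant. Write $au=\theta u$ and $bu=\theta'u$, where $\theta,\theta'\in\{0,\alpha\}$. Multiplication by $v$ exchanges the two eigenspaces of $\sigma$, so $vu=0$. Likewise $v'u=0$. Thus
$$(1-\alpha)x-\alpha\beta=\gamma-2\kappa=x\theta-\beta\theta'=x\theta'-\beta\theta.$$
If $\theta\ne\theta'$, this gives both $x=0$ and $x=-\beta$. So $\theta=\theta'$.

Suppose $\theta=\alpha$. Then $(1-2\alpha)x=0$, so $V$ is ordinary. By (21) and (4), the $\alpha$-eigenspace of $L_a$ on $A$ is $\langle v,\Pi(p^2)\rangle$. It contains the plane $\langle u,tu\rangle$, and so equals it. Then $pv=\alpha v$, whence $\Pi(p^2)=\frac2\alpha\Pi(pv)=2\alpha v$. This contradicts dimension 2.

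So $\theta=0$ and $\gamma=2\kappa$, and again $V$ is ordinary. The nonzero vector $y=u-tu$ is annihilated by all the axes and negated by $t$. It lies in $(1-f)M=\mathbb F[X](a-b)$. Since $(1+t)(a-b)=w'$, we may scale so that $y=\mu(X)(a-b)$.

By (16), $e-o\in\mathbb Fy$, so (17) gives $\deg\mu\le1$. If $\mu=1$, then $ay=by=0$ gives $a=b$ and $y=0$. Hence $\mu=X-\xi$, and
$$y=a_{-1}-a_2-(\xi+1)(a-b),\qquad 0=ay=\beta y+(\xi+2)s-e-(\xi+1)(1-2\beta)a.$$
Since $a$ is not invariant, $(\xi+1)(1-2\beta)=0$. It follows that $e-o=2\beta y$. Equation (12), with $\xi'=\xi$, now reads
$$2\beta\xi y=\xi(1-2\beta)(a_0-a_3).$$
If $\xi=-1$, then $a_0-a_3=ty=-y$, and this equation gives $y=0$. So $\beta=\frac12$ and $\xi=0$.

Now $m=X(PX+Q)$, with $P=\kappa(\alpha-2)$ and $Q=8\kappa x$. Equation (16) gives $4\kappa=Q-2P$, that is, $\alpha=4x$. With $\gamma=2\kappa$ this yields $\alpha=-1$ and $\lambda=\frac14$. From $\lambda_a(y)=0$ we get $\lambda_2=-\frac12$.

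We have $a_{j+4}=a_j$ and $e=2s+\frac12y$. Put $\Sigma=a_0+a_1+a_2+a_3$ and $c=4s+\Sigma$. Then $c=\sigma a_2$ is idempotent and fixed by $t$, and the products of $4\mathrm B(-1,\frac12)$ follow.

The vectors fixed by $t$ are spanned by $c$ and $n=c+\frac12\Sigma$, where $an=0$ and $\lambda_a(c)\neq0$. So $u+tu$ is a nonzero multiple of $n$. The actions of $\tau_0,\tau_1,t$ now show that $w,w',y,n,c$ are independent. Hence $A=4\mathrm B(-1,\frac12)$, and $I$ is spanned by $n+(\frac12-\nu)y$ for some $\nu\ne\frac12$. This is (e), and Theorem 1 is proved. ∎

## 5. The counterexample

Let $\operatorname{char}\mathbb F=5$, so that $\frac12=3$.

### 5.1. A symmetric algebra of dimension 22

The algebra $B$ below is the cover $\hat{\mathcal H}$ of the Highwater algebra [FM], written as in [FMM], with indices taken modulo 12. We verify the axioms directly.

The space $B$ is spanned by symbols $a_i$, $s_h$, $z_{r,h}$, for $i,h\in\mathbb Z/12$ and $r\in\mathbb Z/3$. The linear relations are
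$$s_{-h}=s_h,\quad s_0=0,\quad z_{r,-h}=z_{r,h},\quad \sum_rz_{r,h}=0,\quad z_{r,h}=0\ \text{ unless } h\in\{3,6,9\}.$$
So $\dim B=12+6+4=22$. For any family $y_h$, put $y_{h\circ k}=2y_h+2y_k-y_{h+k}-y_{h-k}$. Define
$$\begin{aligned}
a_ia_j&=3(a_i+a_j)+s_{i-j}+z_{i,i-j},& s_hs_k&=s_{h\circ k},\\
a_is_h&=a_{i-h}-2a_i+a_{i+h}-s_h-z_{i,h},& s_kz_{r,h}&=z_{r,h\circ k}\quad(3\mid h),\\
a_iz_{r,h}&=z_{-i-r,h}-z_{r,h},& z_{r,h}z_{j,k}&=-z_{-r-j,h\circ k}\quad(3\mid h,\ 3\mid k).
\end{aligned}$$
Each map $i\mapsto j\pm i$, acting on the indices of the $a$'s and the first indices of the $z$'s, is an automorphism. Let $\tau_j$ be $i\mapsto2j-i$.

The $\tau_0$-odd part is spanned by the vectors $a_h-a_{-h}$ and $z_{1,h}-z_{2,h}$, and $a_0$ multiplies each of them by 3. For the even part, put
$$c_h=2a_0-a_h-a_{-h},\quad z_h=z_{0,h},\quad u_h=c_h-2s_h,\quad v_h=c_h+s_h+z_h.$$
It is spanned by $a_0$ and the $u_h,z_h,v_h$, and
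$$a_0u_h=a_0z_h=0,\qquad a_0v_h=2v_h.$$

Let $\chi_h=0$ if $3\mid h$, and $\chi_h=1$ otherwise. The table gives
$$c_hc_k=-2s_{h\circ k}+(3\chi_h\chi_k-2)z_{h\circ k},\quad c_ks_h=-c_{h\circ k}-3\chi_kz_h,\quad c_kz_h=3\chi_kz_h.$$
So $Z=\langle z_3,z_6\rangle$ is an ideal of the even part. Modulo $Z$,
$$u_hu_k\equiv-u_{h\circ k},\qquad v_hv_k\equiv-2u_{h\circ k}.$$
Note that $z_{h\circ k}=2z_h$ when $3\mid h$ and $3\nmid k$. Checking the four values of $(\chi_h,\chi_k)$ then gives
$$z_hv_k=0,\qquad u_hv_k=v_{h\circ k}.$$
Hence $a_0$, and therefore every $a_j$, is an axis of type $(2,\frac12)$ with involution $\tau_j$. Since $s_{i,h}=s_h+z_{i,h}$, the products $a_ia_j$ span $B$.

### 5.2. Twisting the product

Define a symmetric bilinear form $\phi$ on $B$ by
$$\phi(z_{r,3},z_{j,6})=0,\ 1,\ -1\quad\text{for}\quad j-r\equiv0,\ 1,\ -1\pmod3,$$
respectively. It pairs the two planes $\langle z_{r,3}\rangle$ and $\langle z_{r,6}\rangle$. We take it to be zero on each plane separately, and zero whenever an argument is an $a_i$ or an $s_h$. Each $\tau_j$ changes the sign of $\phi$.

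On $V=B\oplus\mathbb F\omega$, define a commutative product by
$$u*y=uy+\phi(u,y)\,\omega\quad(u,y\in B),$$
$$a_i*\omega=3\omega,\qquad s_h*\omega=z_{r,h}*\omega=0,\qquad \omega*\omega=\sum_{i\text{ even}}a_i.$$

*Proof of Theorem 2.*

**Each $a_j$ is an axis.** Extend $\tau_j$ by $\omega\mapsto-\omega$. This is an automorphism of $V$, because it negates $\phi$ and fixes $\omega*\omega$. Multiplication by $a_j$ is unchanged on $B$ and equals $\frac12$ on $\omega$. The $\tau_j$-fixed subalgebra is also unchanged, because $\phi$ vanishes on it. So all the axioms hold.

**The axes $a_0,a_1$ generate $V$.** The subalgebra they generate is invariant under $\tau_0$ and $\tau_1$. It therefore contains every $a_i$, and every $a_i*a_j=a_ia_j$, and so all of $B$. In $B$, both $s_{0,3}s_{1,6}$ and $s_{1,3}s_{0,6}$ equal $s_{3\circ6}+z_{0,3\circ6}+z_{1,3\circ6}-z_{2,3\circ6}$. Thus
$$s_{0,3}*s_{1,6}-s_{1,3}*s_{0,6}=2\omega.\tag{22}$$
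So the subalgebra is $V$, of dimension 23. The eigenvectors in Section 5.1 give $\lambda_{a_i}(a_j)=1$, so (E) holds.

**$V$ is not symmetric.** An automorphism interchanging $a_0$ and $a_1$ sends $a_i$ to $a_{1-i}$. It therefore interchanges $s_{0,n}$ and $s_{1,n}$, and by (22) it negates $\omega$. So it fixes $\omega*\omega$. But it sends $\sum_{i\text{ even}}a_i$ to $\sum_{i\text{ odd}}a_i$, a contradiction.

**$V$ has no nonzero Frobenius form.** Suppose a bilinear form satisfies $(u_1*u_2,u_3)=(u_1,u_2*u_3)$. Then $(a_j,u)=\lambda_{a_j}(u)(a_j,a_j)$ for all $u$. Since $s_{i,6}*\omega=0$, equation (22) gives $(\omega,\omega)=0$. Hence
$$6(a_j,a_j)=(a_j,\omega*\omega)=3(\omega,\omega)=0.$$
So the ideal $\{u:(u,V)=0\}$ contains both generators, and the form is zero. ∎

### 5.3. Consequences for the literature

In the proof of [FMMT, Lemma 3.6], the formulas for $s_{0,j}(s_{1,i}+s_{2,i})$ and $s_{1,j}(s_{0,i}+s_{2,i})$ are subtracted, and $s_{0,j}s_{1,i}$ is cancelled against $s_{1,j}s_{0,i}$. Equation (22) shows that this cancellation can fail when $i\ne j$. The same step occurs in the proof of Theorem 1 in the arXiv version of [FM].

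If we set $\omega*\omega=0$ instead, we obtain a symmetric algebra of dimension 23. By (22) it is not a quotient of $\hat{\mathcal H}$, so the symmetric classification also needs amending in characteristic 5.

Finally, Theorem 2 disproves the Frobenius form assertions of [FMMT, Corollary 1] and [MS, Conjecture 6.1] in characteristic 5.
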